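# Simple Multi-Item Auctions for Bidders with Ex Post ROI Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** An advertiser with an ex post Return On Investment (ROI) constraint never pays more than a fixed fraction of the value she receives. We study revenue maximization for many such bidders and $m$ items, where both the valuations and the ROI targets are private. We assume that a bidder's willingness-to-pay is independent across items and independent of her target. For XOS valuations, we show that one of two sequential dominant-strategy auctions earns a constant fraction of the optimal revenue. For subadditive valuations, the approximation factor is $O(\log\log m)$. Neither factor depends on the number of bidders or on the targets. The first auction sells each bidder a lottery on one item. The second posts item prices and an entry fee, and lets bidders buy lotteries over bundles. Both auctions are needed: with target $M$, each alone can lose a factor $\Omega(M)$, as can every deterministic auction.

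## 1 Introduction

Advertising platforms sell many kinds of impressions to many advertisers at once. An advertiser who uses an auto-bidding service typically states one ROI target, and this target applies to everything she buys. The constraint is *ex post* if it must hold whatever the realized values are, and not only on average over them.

Lv, Bei, Zheng and Wu [17] studied ex post constraints in single-parameter environments with public targets. They characterized the truthful auctions. They also found the optimal way to sell one item to one bidder under a regularity condition, and it is already randomized. They asked what can be done with several bidders, what can be done with private targets, and when simple auctions come close to the optimum.

For quasilinear bidders, simple auctions are approximately optimal even with many bidders and many items [2, 5, 10, 21]. These results do not carry over directly. Consider a bidder with target $M$. Her willingness-to-pay limits what she can be charged, but her preferences are driven by a value $M$ times larger. A comparison with either quantity can lose a factor of order $M$. This factor is unbounded as bidders approach value maximizers.

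### 1.1 Our Results

We remove the dependence on the targets. Our main result (Theorem 2) is that the better of two sequential auctions approximates the optimal revenue within a factor of

- $O(1)$ for any number of XOS bidders, including additive, unit-demand and submodular bidders;
- $O(\log\log m)$ for any number of subadditive bidders, and $O(1)$ for one subadditive bidder.

The targets may be private and arbitrarily distributed, and no regularity is assumed. The population may mix quasilinear bidders, value maximizers and everything in between. To our knowledge, this is the first approximation of the optimal multi-item revenue for such bidders that is uniform in the targets. The factors have the same order as those of [5, 10] for quasilinear bidders. Our constants are large, and we do not address the running time of finding the prices.

The main obstacle is a source of revenue that has no quasilinear counterpart. A bidder who gets a bargain on one item has slack in her ROI constraint. She will spend this slack on other items, at up to $M$ times her willingness-to-pay for them. One scarce item, sold in tiny probabilities, can thus collect the surplus of many bidders on unrelated items. We call this *cross-subsidy*. It can make the optimal revenue $\Omega(M)$ times the sum of the optimal single-item revenues (Proposition 1).

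We first bound the optimal revenue by single-item revenues plus one concave benchmark that accounts for cross-subsidy (Theorem 1). We then show that anonymous item prices with an entry fee collect this benchmark, provided that bidders may buy lotteries.

### 1.2 Related work

There are two relevant threads. The first designs auctions for ROI-constrained bidders. Ex ante constraints are treated in [3, 13], and the ex post model appears in [6, 17]. Zhuang et al. [22] characterize truthful single-item auctions with private targets. Their multi-bidder auctions approach a $1/\bar r$ fraction of the optimal revenue, where $\bar r$ is the largest possible target. Lu et al. [16] give prior-free auctions for value maximizers who are unit-demand, or additive in a large market.

The second thread compares simple and optimal multi-item auctions for quasilinear bidders. Constant factors are known for unit-demand bidders [7], additive bidders [2, 21], matroid-constrained bidders [8], one subadditive bidder [19] and XOS bidders [5]. For many subadditive bidders, posted prices with entry fees give $O(\log\log m)$ [10], and simultaneous auctions give a constant in equilibrium [4]. With correlated items, simple auctions give no finite factor [14]. Beyond quasilinear utilities, Cheng et al. [9] treat one additive buyer with a budget, and [1, 12] give general reductions for non-linear agents.

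We borrow several tools from this thread:

- Our two auctions are lottery versions of those of Cai and Zhao [5].
- The split into light and heavy items follows the core–tail method [2, 15], with an ex ante relaxation as in [1, 7].
- The use of concentration to set an entry fee follows [5, 8, 19].
- Lemma 6 adapts the pricing argument of Dütting, Kesselheim and Lucier [10], which builds on [11].

The menu in Lemma 2 is modeled on the power-law allocation of [17]. The new parts are the treatment of private targets and of cross-subsidy, in Lemmas 2–5.

## 2 Preliminaries

There are $n$ bidders and a set $[m]$ of indivisible items. Bidder $i$ has an ROI target $M_i\ge 1$ and an initial value $M_iv_i(T)$ for each bundle $T$. As in [17], we work with $v_i$, her willingness-to-pay, and call it her *value*.

A *lottery* $X$ is a distribution over bundles. We extend set functions to lotteries by expectation, so $v_i(X)=\mathbb E_{T\sim X}[v_i(T)]$. An *offer* is a pair $(X,p)$ of a lottery and a price. It is *affordable* if $p\le v_i(X)$, and the bidder's utility is

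$$u_i=\begin{cases}M_iv_i(X)-p&\text{if }p\le v_i(X),\\ -\infty&\text{otherwise.}\end{cases}$$

For $M_i=1$ this is a quasilinear bidder. We take $M_i$ finite in the main text and add value maximizers ($M_i=\infty$) in Appendix C.

Valuations are *subadditive over independent items* [19]. That is, bidder $i$ has independent signals $s_{i1},\dots,s_{im}$, and $v_i(T)$ depends only on the signals of the items in $T$. Each realized $v_i$ is monotone and subadditive, with $v_i(\emptyset)=0$. It is *XOS* if it is a maximum of nonnegative additive functions. We write $V_{ij}=v_i(\{j\})$.

The target $M_i$ is private and independent of the signals. This holds trivially when it is public, as in [17]. A bidder's *type* consists of her signals and her target. Types are independent across bidders and have finite support.

**Definition 1 (Truthfulness).** Let $\omega_i$ be a random variable independent of bidder $i$'s type. Given $\omega_i$, each of her reports yields an offer, consisting of the conditional distribution of her bundle and her conditional expected payment. An auction is *truthful* if each bidder has such an $\omega_i$ for which the following always holds: every type can afford her own offer and weakly prefers it to the offer of every other report.

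When $\omega_i$ is the profile of the other types, this is dominant-strategy incentive compatibility (DSIC) with individual rationality, as in [17]. When $\omega_i$ is constant, it is Bayesian incentive compatibility with the ROI constraint evaluated on interim offers. Let $\mathrm{OPT}$ be the supremum of the expected revenue over all truthful auctions.

In our two auctions, each bidder faces a set of offers that depends only on earlier reports and contains the null offer $(\emptyset,0)$. She receives her best offer, with ties broken toward the higher price. Both auctions are therefore DSIC and individually rational.

**Definition 2 (Menu auction).** For each bidder $i$ and item $j$, fix a finite menu of offers $(x,p)$, meaning item $j$ with probability $x\le\frac12$ at price $p\ge0$. An item is *open* while the total probability sold of it is at most $\frac12$. Each bidder in turn buys at most one offer from her menus for the open items. At the end, each item is raffled according to the probabilities sold.

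**Definition 3 (Tariff auction).** Fix anonymous item prices $\rho_j\ge0$ and entry fees $e_i(S)\ge0$. Write $\rho(T)=\sum_{j\in T}\rho_j$. When the set $S$ remains, a nonempty bundle $T\subseteq S$ costs bidder $i$ the amount $\rho(T)+e_i(S)$, and the empty bundle is free. Each bidder in turn chooses a *plan*, which specifies a lottery over subsets of $S$ for every $S$. She pays the plan's expected cost, given the earlier plans. At the end, the plans are executed in order.

Let $\mathrm{MRev}$ and $\mathrm{TRev}$ be the suprema of the revenue over these two families. In both, we may collect a price $p$ as $p\,v_i(T)/v_i(X)$ when $T$ is drawn, using the reported valuation. Expected payments do not change, and a truthful bidder then meets her target on every draw.

## 3 Bound the Optimal Revenue

We begin with an example showing that single-item revenues do not bound $\mathrm{OPT}$.

**Example 1.** Each of many bidders wants an item of her own, whose value is spread over many orders of magnitude. All of them also want a common item of known value $w$. Sell the private items cheaply and price the common item at $Mw/2$. No bidder can afford the common item by itself, but each wants it, since her initial value for it is $Mw$. So each buys as large a probability of it as her slack allows. This hands the seller her whole surplus from the private item.

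Appendix B makes this precise and proves the following.

**Proposition 1.** *For every integer $M\ge2$ there are instances with additive bidders and public target $M$ as follows.*

1. *In one instance, $\mathrm{OPT}$ is at least $M/12$ times each of: $\mathrm{MRev}$, the sum of the optimal single-item revenues, and the revenue of any deterministic DSIC auction.*
2. *In another, $\mathrm{OPT}\ge (M/8)\,\mathrm{TRev}$.*

Our upper bound uses thresholds that make high values rare for every bidder and every item. The proof of the next lemma is in Appendix A.

**Lemma 1.** *There are numbers $Q_j,\tau_i\ge0$ and $h_{ij}$ such that, with $\theta_{ij}=Q_j+\tau_i$:*

- $\Pr[V_{ij}>\theta_{ij}]\le h_{ij}\le\Pr[V_{ij}\ge\theta_{ij}]$;
- $\sum_i h_{ij}\le\frac12$, *with equality if* $Q_j>0$;
- $\sum_j h_{ij}\le\frac12$, *with equality if* $\tau_i>0$.

Fix a bidder and drop her index. Item $j$ is *heavy* if $V_j>\theta_j$ and *light* otherwise. We use the following notation.

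- $H$ is the set of heavy items, and $v^\circ(T)=v(T\setminus H)$ is the *light value*.
- $j^*$ is the heavy item of largest value, with ties broken by index, and $V^*=V_{j^*}$. If $H=\emptyset$, set $V^*=0$.
- $O=\sum_{j\in H\setminus\{j^*\}}V_j$ is the total value of the other heavy items.
- $K$ is the largest power of two with $K\le M$.

Subadditivity gives, for every lottery $X$,

$$v(X)\le V^*\Pr[j^*\in X]+O+v^\circ(X).\tag{1}$$

A possibly random menu for bidder $i$ and item $j$, as in Definition 2, is *admissible* if the probability that it contains an affordable non-null offer is at most $h_{ij}$. In particular, a menu is admissible if all its prices exceed $\theta_{ij}/2$. Let $R_{ij}$ be the supremum of the revenue from offering one admissible menu alone. Put $r_i=\sum_jR_{ij}$ and $R=\sum_ir_i$.

Finally, define

$$\varphi(z)=\min\{Mz,\ V^*+z\},\qquad F=\max\sum_i\mathbb E\big[\varphi_i(v_i^\circ(X_i))\big].$$

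The maximum is over lotteries $X_i$ that depend only on bidder $i$'s type and satisfy $\sum_i\Pr[j\in X_i]\le1$ for every $j$. The function $\varphi$ is concave and nondecreasing with $\varphi(0)=0$, so it is subadditive.

**Theorem 1 (Upper bound).** $\mathrm{OPT}\le4F+412R$.

The term $F$ accounts for cross-subsidy. A bidder pays at most $Mz$ for light items of value $z$, and she can finance at most $V^*+z$. The term $R$ is collected by a menu auction. We record this together with some basic estimates, all proved in Appendix A.

**Proposition 2.**

1. $R\le4\,\mathrm{MRev}$.
2. $h_{ij}\theta_{ij}\le2R_{ij}$, $\ \tau_i\le4r_i$, *and* $\sum_jQ_j\le4R$.
3. $\mathbb E[O_i]\le r_i$.

We prove Theorem 1 in two steps. First, we show that one menu can extract the value of a heavy item over a window $[a_K,Ka_K]$, even if the window depends on the private target. A bidder with target about $K$ needs only about $(\log K)/K$ extra probability to reveal her value in such a window, and these amounts are summable over $K=1,2,4,\dots$. Second, we bound the payments that are too large to be explained by cross-subsidy.

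**Lemma 2.** *Fix a bidder. For every item $j$ and power of two $K$, let $a_{j,K}\ge0$ be a function of the signals other than $s_j$. Put $a=a_{j^*,K}$, and define $\Lambda(a)=\min\{V^*,Ka\}$ if $H\ne\emptyset$ and $V^*\ge a$, and $\Lambda(a)=0$ otherwise. Then $\mathbb E[\Lambda(a)]\le48r$.*

*Proof.* Fix $j$ and condition on the other signals. This makes $a_K:=a_{j,K}$ a constant for each $K$ and does not change the law of $(V_j,M)$. Write $V=V_j$. Let $y=\min\{V,Ka_K\}$ if $j$ is heavy and $V\ge a_K$, and let $y=0$ otherwise. It suffices to show $\mathbb E[y]\le48R_j$.

Types with $y\le12\theta_j$ contribute at most $12\theta_jh_j\le24R_j$. For the others, define

$$x(p)=\frac14+\frac1{12}\sum_{K:\,a_K>0}\frac1K\ln\Big(1+\min\Big\{\frac{24p}{a_K},\,K\Big\}\Big).$$

The sum is at most $\sum_{k\ge0}2^{-k}(k+1)\ln2<3$, so $\frac14\le x(p)\le\frac12$. Offer $(x(p),p)$ for each of the finitely many prices $p=y/24$ with $y>12\theta_j$. This menu is admissible.

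Consider a type with $y>12\theta_j$. For $0\le p<y/24$, her own summand contributes

$$\frac{2}{K(a_K+24p)}>\frac1{KV}$$

to the derivative of $x$, and the other summands are nondecreasing. So $MVx(p)-p$ is positive and strictly increasing on $[0,y/24]$. The offer at price $y/24\le V/4$ is affordable, so she pays at least $y/24$. These types therefore contribute at most $24R_j$. ∎

**Lemma 3.** *Fix a bidder in a truthful auction and a value of $\omega$. Let $(X,p)$ be her offer, and let $\ell=v^\circ(X)+O$. Then $\mathbb E[\,p\cdot\mathbf 1\{p>4M\ell\}\,]\le20r$.*

*Proof.* If $p>4M\ell$, then $H\neq\emptyset$, since otherwise $p\le v(X)=\ell$. Fix $j$ and consider the types with $p>4M\ell$ and $j^*=j$. Those with $p\le2\theta_j$ contribute at most $2\theta_jh_j\le4R_j$.

For the others we build a menu for item $j$. For each offer $(X',p')$ of the auction with $p'>2\theta_j$, include $(x'/2,\,p'/4)$, where $x'=\Pr[j\in X']$. This menu is admissible.

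Take a type under consideration with $p>2\theta_j$. Write $V=V_j$ and $x=\Pr[j\in X]$. By (1), $Vx\ge p-\ell\ge3p/4$. So her own scaled offer is affordable and has positive utility. Her choice $(x'/2,p'/4)$ therefore satisfies

$$MVx'-p'/2\ \ge\ MVx-p/2.\tag{2}$$

Suppose that $p'\le p/4$. Then (2) gives $Vx'\ge Vx-p/2\ge p/4\ge p'$. Since $v(X')\ge Vx'$, she can afford $(X',p')$ in the original auction. By (1), truthfulness and (2), in that order,

$$M(Vx+\ell)-p\ \ge\ Mv(X)-p\ \ge\ MVx'-p'\ \ge\ MVx-p/2-p'/2.$$

Hence $p'\ge p-2M\ell>p/2$, a contradiction.

So she pays more than $p/16$ in the menu, and these types contribute at most $16R_j$. Summing over $j$ proves the lemma. ∎

*Proof of Theorem 1.* Fix a truthful auction. By Lemma 3, payments with $p>4M\ell$ total at most $20R$ in expectation. Every other payment is at most $4M\ell$, and by (1) it is also at most $V^*+\ell$. Hence

$$p\le4\varphi(\ell)\le4\varphi(v^\circ(X))+4\varphi(O).$$

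Average $X_i$ over $\omega_i$. The resulting lotteries are feasible for $F$. By concavity, the first terms sum to at most $4F$ in expectation.

For the second term, apply Lemma 2 with $a_{j,K}=\sum_{k\in H\setminus\{j\}}V_k$, so that $a=O$. If $V^*<O$, then $\varphi(O)\le2O$. Otherwise $\varphi(O)\le\min\{2KO,2V^*\}=2\Lambda(O)$. Thus $\mathbb E[\varphi(O)]\le2r+96r$, using Proposition 2. In total, the revenue is at most $20R+4F+392R$. ∎

## 4 Simple Auction Design for Multiple Bidders and Items

It remains to collect $F$. This gives our main theorem.

**Theorem 2.** *Let $\alpha=128$ if all valuations are XOS or if $n=1$. Otherwise let $\alpha=64(L+2)$, where $L=\lceil\log_2\log_2(2m)\rceil$. Then*

$$\mathrm{OPT}\le3600\,\alpha\cdot\max\{\mathrm{MRev},\mathrm{TRev}\}.$$

The proof has three steps.

1. We bound from below what a bidder pays in a tariff auction (Lemma 4).
2. Given item prices, we choose an entry fee so that this payment, together with $r$, covers her surplus with cross-subsidy (Lemma 5).
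3. We choose item prices so that surplus and sales together cover $F$ (Lemma 6).

Fix a bidder's type and a remaining set $S$. Let $P(T)$ be the cost of $T\subseteq S$, including the fee. Let $p_M$ be the lowest cost of a bundle maximizing $Mv(T)-P(T)$, with the ROI constraint ignored. Let $p_{\rm cap}$ be the largest $v(X)$ over lotteries on subsets of $S$ with $P(X)\le v(X)$. Put

$$\pi(S)=\min\{p_M,\ p_{\rm cap}\}.$$

**Lemma 4.** *In a tariff auction, a bidder pays at least $\mathbb E_S[\pi(S)]$, where $S$ is the random set left by the earlier plans.*

*Proof.* Let $W(p)$ be the largest value of a plan that costs at most $p$. Plans can be mixed, so $W$ is concave, and $W(0)\ge0$. Write $\bar\pi=\mathbb E_S[\pi(S)]$.

Without the ROI constraint, the bidder's problem separates over the sets $S$. So the smallest maximizer of the concave function $MW(p)-p$ is $\mathbb E_S[p_M]\ge\bar\pi$. This function is therefore strictly increasing on $[0,\bar\pi]$.

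Next let $c=\mathbb E_S[p_{\rm cap}]\ge\bar\pi$. Combining the lotteries that attain $p_{\rm cap}$ gives $W(c)\ge c$. By concavity, $W(\bar\pi)\ge\bar\pi$. So a plan attaining $W(\bar\pi)$ is affordable, and it is strictly better than every plan that costs less than $\bar\pi$. ∎

The surplus we aim to collect is defined through

$$g(X)=\min\{Mv^\circ(X),\ v(X)\},\qquad\Psi(S)=\mathbb E\Big[\max_X\big(g(X)-2\rho(X)\big)\Big],$$

where $X$ ranges over lotteries on subsets of $S$ and the expectation is over the bidder's type.

We use Talagrand's inequality in the following form [20, Theorem 3.1.1 with $q=2$]. Let $\mathcal A$ be an event in a finite product probability space. Let $d(s)$ be the minimum, over $s',s''\in\mathcal A$, of the number of coordinates $j$ with $s_j\notin\{s'_j,s''_j\}$. Then $\mathbb E[2^{d}]\le\Pr[\mathcal A]^{-2}$.

**Lemma 5.** *Suppose $\rho_j\ge Q_j$ for all $j$. For every bidder and every set $S$, there is an entry fee such that*

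$$\Psi(S)\le22\,\mathbb E[\pi(S)]+210\,r.$$

*Proof.* Let $\sigma=\max_{T\subseteq S}\big(v^\circ(T)-\rho(T)\big)$, and let $\mu$ be a median of $\sigma$. Set the fee to $\mu/2$, and write $\pi=\pi(S)$.

*The fee is paid often.* If $\sigma\ge\mu>0$, some bundle $T$ has $v(T)\ge\mu$ and $v(T)-P(T)>0$. Then $p_{\rm cap}\ge\mu$. Also, every maximizer of $Mv-P$ is nonempty, so $p_M\ge\mu/2$. Since $\Pr[\sigma\ge\mu]\ge\frac12$,

$$\mu\le4\,\mathbb E[\pi].\tag{3}$$

*The light surplus is concentrated.* Apply Talagrand's inequality to $\mathcal A=\{\sigma\le\mu\}$. By Jensen's inequality, $\mathbb E[d]\le2$.

Given $s$, take a bundle of light items attaining $\sigma(s)$, and take $s',s''\in\mathcal A$ attaining $d(s)$. Split the bundle into items where $s$ agrees with $s'$, items where it agrees with $s''$, and at most $d(s)$ other items. Whether an item is light depends only on its own signal, so each of the first two parts has surplus at most $\mu$. Each other item has $V_j-\rho_j\le\tau$. Subadditivity gives $\sigma(s)\le2\mu+d(s)\tau$. By (3) and Proposition 2,

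$$\mathbb E[\sigma]\le2\mu+2\tau\le8\,\mathbb E[\pi]+8r.\tag{4}$$

*Cross-subsidy is collected.* Put

$$D=\pi+\sigma+O,\qquad a=\tfrac12\max_{T\subseteq S}\big(v^\circ(T)-P(T)/K\big).$$

When $j^*=j$, we have $v^\circ(T)=v(T\setminus(H\cup\{j\}))$, and the right side does not depend on $s_j$. So $a$ has the form required by Lemma 2. We claim that every lottery $X$ on subsets of $S$ satisfies

$$y:=g(X)-2P(X)\le2D+4\Lambda(a).\tag{5}$$

We may assume $y>0$. Then $P(X)\le v(X)$, so $p_{\rm cap}\ge v(X)\ge y$. If also $p_M\ge y$, then $y\le\pi\le D$ and we are done. Otherwise $\pi=p_M$.

In that case let $T_M$ maximize $Mv-P$ at cost $p_M$. Since $v^\circ\le v$ and $K\le M$, and by (1),

$$2a\le v(T_M)-P(T_M)/M\le v(T_M)\le V^*+O+\sigma+\rho(T_M)\le V^*+D.$$

We also have two bounds on $y$. By (1), and then by $M\le2K$,

$$y\le v(X)-\rho(X)\le V^*+D,\qquad y\le2K\big(v^\circ(X)-P(X)/K\big)\le4Ka.$$

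If $V^*\le D$, the first bound gives $y\le2D$. If $V^*>D$, then $H\neq\emptyset$ and $a\le V^*$, so $y\le\min\{2V^*,4Ka\}\le4\Lambda(a)$. This proves (5).

Finally, $2P(X)\le2\rho(X)+\mu$. Combining (3)–(5), Lemma 2 and Proposition 2 gives

$$\Psi(S)\le\mu+2\,\mathbb E[\pi+\sigma+O]+192r\le22\,\mathbb E[\pi]+210r.\qquad∎$$

We now choose the item prices. The function $g$ need not be subadditive, because the heavy item finances the light ones. We deal with this by reserving part of the items for use as heavy items. For a lottery $X$ and a set $Z$, the lotteries $X\setminus Z$, $X\cap Z$ and $X\cup Z$ are defined draw by draw.

**Lemma 6.** *Let $\alpha=128$ for XOS valuations and $\alpha=64(L+2)$ for subadditive valuations. There are prices $\rho'_j\ge0$ and type-dependent lotteries $Y_i$, with $\sum_i\Pr[j\in Y_i]\le\frac12$ for all $j$, such that for every $Z\subseteq[m]$,*

$$\rho'(Z)+\sum_i\mathbb E\big[g_i(Y_i\setminus Z)-\rho'(Y_i)\big]\ge F/\alpha.$$

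*Proof.* For a partition $[m]=A\cup C$, let $\varphi^A$ be $\varphi$ with $V^*$ replaced by $0$ unless $j^*\in A$. Let $f(q)$ be the maximum of $\sum_i\mathbb E[\varphi_i^A(v_i^\circ(X_i))]$ over type-dependent lotteries on subsets of $C$ with $\sum_i\Pr[j\in X_i]\le q$ for all $j$.

Choose the partition uniformly at random, and fix a type and a lottery $X$. By symmetry and subadditivity, $\varphi(v^\circ(X\cap C))$ has expectation at least $\frac12\varphi(v^\circ(X))$. This quantity depends only on where the light items go. Independently, $j^*$ lands in $A$ with probability $\frac12$, if it exists. So some partition has $f(1)\ge F/4$, and we fix it. Mixing with the empty bundle and using concavity gives $f(\frac14)\ge F/16$.

Take $q\le\frac14$ and lotteries $X_i$ attaining $f(q)$. Let $Y_i=X_i\cup\{j_i^*\}$ if $j_i^*\in A$, and $Y_i=X_i$ otherwise. By Lemma 1, $\sum_i\Pr[j\in Y_i]\le b_j$, where $b_j=\frac12$ on $A$ and $b_j=q$ on $C$. Define

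$$\Gamma(Z)=\sum_i\mathbb E[g_i(Y_i\setminus Z)].$$

Let $Z$ be any random set, independent of the types, with $\Pr[j\in Z]\le b_j$ for all $j$. We bound $\mathbb E[\Gamma(Z)]$ from below.

For a type with $j^*\in A$, let $Z'$ be $Z$ conditioned on $j^*\notin Z$, an event of probability at least $\frac12$. For other types let $Z'=Z$. In both cases $\Pr[j\in Z']\le2q$ for $j\in C$.

Write $N=v^\circ(X\setminus Z')$. In the first case $v(Y\setminus Z')\ge\max\{N,V^*\}$, and in the second $g(Y\setminus Z')\ge N=\varphi^A(N)$. So $g(Y\setminus Z')\ge\frac12\varphi^A(N)$ in both cases, and

$$\mathbb E[\Gamma(Z)]\ge\tfrac14G,\qquad\text{where }G=\sum_i\mathbb E\big[\varphi_i^A(v_i^\circ(X_i\setminus Z_i'))\big].$$

We have three lower bounds on $G$.

- *For XOS valuations, $G\ge(1-2q)f(q)$.* A supporting additive function for each bundle shows that $\mathbb E[N]\ge(1-2q)v^\circ(X)$. Moreover, $\varphi^A(\lambda z)\ge\lambda\varphi^A(z)$ for $\lambda\in[0,1]$.
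- *In general, $G\ge f(q)-f(2q^2)$.* Subadditivity gives $\varphi^A(N)\ge\varphi^A(v^\circ(X))-\varphi^A(v^\circ(X\cap Z'))$. Averaged over $Z'_i$, the lotteries $X_i\cap Z_i'$ use each item with total probability at most $2q^2$. By concavity, the subtracted terms total at most $f(2q^2)$.
- *In general, $G\ge(1-2qm)f(q)$.* Indeed, $Z'$ misses $C$ with probability at least $1-2qm$.

For XOS valuations, take $q=\frac14$. Then $\mathbb E[\Gamma(Z)]\ge F/128$.

For subadditive valuations, let $q_0=\frac14$ and $q_{k+1}=2q_k^2$. Then $2q_k=2^{-2^k}$, so $2q_Lm\le\frac12$. Write

$$f(q_0)=\sum_{k<L}\big(f(q_k)-f(q_{k+1})\big)+\tfrac12f(q_L)+\tfrac12f(q_L).$$

One of these $L+2$ terms is at least $f(q_0)/(L+2)$. Taking the corresponding $q$ gives $\mathbb E[\Gamma(Z)]\ge F/(64(L+2))$.

In either case $q$ does not depend on the law of $Z$. So the linear program that minimizes $\mathbb E[\Gamma(Z)]$ subject to $\Pr[j\in Z]\le b_j$ has value at least $F/\alpha$. By duality, there are $\rho'_j\ge0$ with

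$$\Gamma(Z)+\rho'(Z)-\sum_j\rho'_jb_j\ge F/\alpha\quad\text{for every }Z.$$

Since $\sum_i\mathbb E[\rho'(Y_i)]\le\sum_j\rho'_jb_j$, the lemma follows. ∎

We can now complete the proof of the main theorem.

*Proof of Theorem 2.* Run the tariff auction with prices $\rho_j=Q_j+\rho'_j/2$ and the fees of Lemma 5. Let $\mathsf{rev}$ be its revenue, $S_i$ the set left for bidder $i$, and $Z$ the set sold by the end. Clearly $\mathsf{rev}\ge\mathbb E[\rho(Z)]$.

The set $S_i$ is independent of bidder $i$'s type. So Lemmas 4 and 5 give

$$\sum_i\mathbb E[\Psi_i(S_i)]\le22\,\mathsf{rev}+210R.$$

Each $\Psi_i$ is a monotone set function, and $S_i\supseteq[m]\setminus Z$. For each realization of $Z$, we bound $\Psi_i([m]\setminus Z)$ using the lottery $Y_i\setminus Z$. Lemma 6 and Proposition 2 give

$$\sum_i\Psi_i(S_i)\ \ge\ F/\alpha-\rho'(Z)-\sum_jQ_j\ \ge\ F/\alpha-2\rho(Z)-4R.$$

Taking expectations,

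$$F\le\alpha\,(24\,\mathrm{TRev}+214R).\tag{6}$$

For a single subadditive bidder, take $\rho=Q$ instead. Since $g([m])\ge\frac12\varphi(v^\circ([m]))$, we have $\Psi([m])\ge F/2-8R$. Lemmas 4 and 5 then give (6) with $\alpha=128$.

Substituting (6) and $R\le4\,\mathrm{MRev}$ into Theorem 1 yields

$$\mathrm{OPT}\le96\alpha\,\mathrm{TRev}+(3424\alpha+1648)\,\mathrm{MRev}.$$

Since $\alpha\ge128$, the theorem follows. ∎

## 5 Conclusion

We have shown that simple sequential auctions remain approximately optimal under private ex post ROI constraints, with many bidders and many items and with no dependence on the targets. Randomization is essential. It lets the seller screen values on a single item, and it lets a bidder spend the slack from one item on another.

Several questions remain. The first is to reduce the constant and to compute the prices efficiently. The second is to treat private targets that are independent of the initial values, as in [22], instead of the willingness-to-pay. The target then correlates the willingness-to-pay across items. Finally, our Bayesian benchmark evaluates the ROI constraint on interim offers. It does not cover Bayesian auctions that deter a misreport only by making it unaffordable at some profiles of the other bidders.

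## References

1. S. Alaei. Bayesian combinatorial auctions: expanding single buyer mechanisms to many buyers. FOCS 2011.
2. M. Babaioff, N. Immorlica, B. Lucier, S. M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. FOCS 2014.
3. S. Balseiro, Y. Deng, J. Mao, V. Mirrokni, S. Zuo. The landscape of auto-bidding auctions: value versus utility maximization. EC 2021.
4. Y. Cai, Z. Chen, J. Wu. Simultaneous auctions are approximately revenue-optimal for subadditive bidders. FOCS 2023.
5. Y. Cai, M. Zhao. Simple mechanisms for subadditive buyers via duality. STOC 2017.
6. R. Cavallo, P. Krishnamurthy, M. Sviridenko, C. Wilkens. Sponsored search auctions with rich ads. WWW 2017.
7. S. Chawla, J. Hartline, D. Malec, B. Sivan. Multi-parameter mechanism design and sequential posted pricing. STOC 2010.
8. S. Chawla, J. B. Miller. Mechanism design for subadditive agents via an ex ante relaxation. EC 2016.
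9. Y. Cheng, N. Gravin, K. Munagala, K. Wang. A simple mechanism for a budget-constrained buyer. arXiv:1809.05207.
10. P. Dütting, T. Kesselheim, B. Lucier. An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions. FOCS 2020.
11. M. Feldman, N. Gravin, B. Lucier. Combinatorial auctions via posted prices. SODA 2015.
12. Y. Feng, J. Hartline, Y. Li. Simple mechanisms for non-linear agents. SODA 2023.
13. N. Golrezaei, I. Lobel, R. Paes Leme. Auction design for ROI-constrained buyers. WWW 2021.
14. S. Hart, N. Nisan. Selling multiple correlated goods: revenue maximization and menu-size complexity. J. Economic Theory, 2019.
15. X. Li, A. C.-C. Yao. On revenue maximization for selling multiple independently distributed items. PNAS, 2013.
16. P. Lu, C. Xu, R. Zhang. Auction design for value maximizers with budget and return-on-spend constraints. arXiv:2307.04302.
17. H. Lv, X. Bei, Z. Zheng, F. Wu. Auction design for bidders with ex post ROI constraints. WINE 2023.
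18. R. Myerson. Optimal auction design. Mathematics of Operations Research, 1981.
19. A. Rubinstein, S. M. Weinberg. Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. EC 2015.
20. M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. Publ. Math. IHÉS 81, 1995.
21. A. C.-C. Yao. An $n$-to-1 bidder reduction for multi-item auctions and its applications. SODA 2015.
22. Z. Zhuang, Q. Yu, Y. Wang, K. Wang, Z. Wang. Auction design with ROI-constrained bidders: truthfulness and revenue maximization. arXiv:2609.16522.

## Appendix A: Proofs of Lemma 1 and Proposition 2

*Proof of Lemma 1.* Over $Q,\tau\ge0$, minimize the convex, coercive function

$$\tfrac12\sum_jQ_j+\tfrac12\sum_i\tau_i+\sum_{i,j}\mathbb E\big[(V_{ij}-Q_j-\tau_i)^+\big].$$

The subgradients of $\theta\mapsto\mathbb E[(V-\theta)^+]$ are the numbers $-h$ with $\Pr[V>\theta]\le h\le\Pr[V\ge\theta]$. The optimality conditions are exactly the statement of the lemma. ∎

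*Proof of Proposition 2.* For part 1, use a nearly optimal admissible menu for each pair $(i,j)$, drawn independently. Call a pair *live* if its menu contains an affordable non-null offer.

The expected probability sold of item $j$ is at most $\frac12\sum_ih_{ij}\le\frac14$. By Markov's inequality, $j$ is open at bidder $i$'s turn with probability at least $\frac12$. Also, no pair $(i,k)$ with $k\ne j$ is live with probability at least $1-\sum_kh_{ik}\ge\frac12$.

These two events are independent of each other, and jointly independent of $V_{ij}$, $M_i$ and the menu for $(i,j)$. When both occur, the bidder faces that menu alone. So the revenue is arbitrarily close to $R/4$ or larger. Fixing the best draw of the menus gives $\mathrm{MRev}\ge R/4$.

For part 2, we may assume $h_{ij}>0$. Make the offer $(\frac12,\theta_{ij}/2)$ with probability $h_{ij}/\Pr[V_{ij}\ge\theta_{ij}]$. This is admissible and earns $h_{ij}\theta_{ij}/2$. Lemma 1 then gives

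$$\tau_i=2\sum_jh_{ij}\tau_i\le4r_i,\qquad\sum_jQ_j=2\sum_{i,j}h_{ij}Q_j\le4R.$$

For part 3, we first note that $z\Pr[j\in H,\ V_j\ge z]\le2R_j$ for every $z\ge0$. For $z\le\theta_j$ this follows from part 2. For $z>\theta_j$ it follows from the admissible offer $(\frac12,z/2)$.

An item $k$ counts toward $O$ only if it is heavy and some other heavy item $j$ has $V_j\ge V_k$. Conditioning on $V_k$ and using independence,

$$\mathbb E[O]\le\sum_k\Pr[k\in H]\sum_j2R_j\le r.\qquad∎$$

## Appendix B: Proof of Proposition 1

Let $\mathcal D_t$ be the distribution on $\{2,4,\dots,2^t\}$ with $\Pr[V\ge2^k]=2^{1-k}$. Its mean is $t+1$, and every posted price earns at most $2$ from it.

*Part 1.* Let $t=M^2$, $n=2^t$ and $w=nM$. The items are $0,1,\dots,n$. Bidder $i$ values item $0$ at $w$, item $i$ at $V_i\sim\mathcal D_t$, and all other items at $0$.

Run the tariff auction with no fees, price $Mw/2$ on item $0$, and price $1$ on every other item. Nobody buys another bidder's item. When item $0$ remains, $p_M\ge Mw/2\ge V_i$ and $p_{\rm cap}\ge V_i$, so $\pi\ge V_i$.

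If item $0$ is sold with probability at least $\frac12$, the revenue is at least $Mw/4$. Otherwise it remains at every turn with probability at least $\frac12$, and Lemma 4 gives revenue at least $nt/2$. In both cases $\mathrm{OPT}\ge nM^2/4$. It remains to bound each of the three alternatives by $3nM$.

Consider any menu for item $i$ alone, and let $(x,p)$ be bidder $i$'s choice. Suppose a cheaper offer $(x',p')$ has $MV_ix'-p'\ge MV_ix-p$. Then $V_ix'\ge V_ix-(p-p')/M\ge p'$, so it is affordable and the two offers tie. Hence a quasilinear buyer with value $MV_i$, who breaks ties toward higher prices, pays at least $p$.

A posted price is optimal for a quasilinear buyer [18], so the menu earns at most $2M$. Item $0$ alone earns at most $w$. So both $\mathrm{MRev}$ and the sum of the optimal single-item revenues are at most $w+2Mn=3nM$.

In a deterministic DSIC auction, the winner of item $0$ pays at most $w+V_i\le2w$. Now fix the other reports. All types of bidder $i$ that receive item $i$ without item $0$ pay the same price, or else one would imitate another. These types yield at most $2$ in expectation, and types that receive neither item yield nothing. So the revenue is at most $2w+2n\le3nM$.

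*Part 2.* Take one bidder and one item, with $V\sim\mathcal D_M$. In a tariff auction, the bidder pays only if $V$ is at least the item's total cost. So $\mathrm{TRev}\le2$.

Instead, offer probability $\frac12+\frac k{2M}$ at price $2^k/4$, for $k=1,\dots,M$. The type $V=2^k$ can afford the $k$-th offer. It raises her initial value by at least $V/2$ over every cheaper offer, and it costs $V/4$. So she pays at least $V/4$, and $\mathrm{OPT}\ge M/4$. ∎

## Appendix C: Value Maximizers

A value maximizer ($M=\infty$) ranks affordable offers by $v(X)$ alone. We show that Theorem 2 remains true when such types are allowed. For these types, use $M=K=1$ in the definitions of $\Lambda$, $\varphi$, $g$ and $\pi$.

The proofs of Lemmas 2 and 4 each exhibit an affordable offer that is strictly better, under target $1$, than every cheaper offer. Such an offer also has strictly higher value, so both lemmas hold for value maximizers. The proofs of Proposition 2 and Lemmas 5 and 6 are unchanged.

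In the proof of Theorem 1, apply Lemma 3 only to the types with finite targets. By (1), a value maximizer pays at most $V^*+\ell=V^*+\varphi(\ell)$. So we only need to bound $\mathbb E[V^*\mathbf 1\{M=\infty\}]$.

Fix $j$. Heavy values $V_j\le2\theta_j$ contribute at most $2\theta_jh_j\le4R_j$. For each larger value $V$ in the support, make an offer at price $V/4$. Choose the probabilities of these offers in $[\frac14,\frac12]$, strictly increasing in the price. This menu is admissible, and a value maximizer with $V_j>2\theta_j$ pays at least $V_j/4$. These values therefore contribute at most $4R_j$.

Thus Theorem 1 holds with $420$ in place of $412$, and the bound $3600\alpha$ in Theorem 2 is unaffected. ∎
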